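\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}
\newcommand{\bE}{\mathbf E}\newcommand{\bP}{\mathbf P}
\newcommand{\sE}{\mathsf E}\newcommand{\sP}{\mathsf P}

\begin{document}

\title[Limit laws for pairs of favorite points]{Limit laws for the number of pairs of $\alpha$-favorite points of a simple random walk in $\mathbb Z^2$}
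\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact order and the limit law of the number of pairs, and of $j$-tuples, of $\alpha$-favorite points within distance $n^\beta$ of each other, for all $0<\alpha,\beta<1$. There are three phases. The limit is a subcritical Brownian multiplicative chaos, the critical chaos, or a stable random measure driven by the critical chaos. We also sharpen Okada's almost sure exponent to bounds that differ by a power of $\log n$.
\end{abstract}

\maketitle

\section{Introduction, known results, and unsolved problems}

This paper concerns the clustering of the frequently visited sites of a planar random walk. Let $(S_i)$ be a simple random walk in $\mathbb Z^2$ started at the origin. Write $D(x,r)$ for the closed disc, $\tau_n$ for the exit time from $D(0,n)$, and $K(\tau_n,x)=\sum_{i=1}^{\tau_n}1_{\{S_i=x\}}$. For $0<\alpha<1$, the set of $\alpha$-favorite points is
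\[
\Psi_n(\alpha):=\Big\{x\in\mathbb Z^2\cap D(0,n): K(\tau_n,x)\ge\frac{4\alpha}{\pi}(\log n)^2\Big\}.
\]
In their solution of a conjecture of Erd\H os and Taylor \cite{ET}, Dembo, Peres, Rosen and Zeitouni \cite{DPRZ1} proved that $|\Psi_n(\alpha)|=n^{2(1-\alpha)+o(1)}$ a.s.

For $0<\beta<1$ and $j\ge2$, the clustering at scale $n^\beta$ is measured by
\[
\Theta_n:=\{(x_1,\dots,x_j)\in\Psi_n(\alpha)^j: |x_i-x_{i'}|\le n^\beta\text{ for all }i,i'\}.
\]
For $j=2$, Okada \cite{O1} proved that $|\Theta_n|=n^{\rho+o(1)}$ a.s., with an explicit $\rho$ whose formula changes at $\beta=2(1-\sqrt\alpha)$. The exponent of $E|\Theta_n|$, which can be larger, was computed in \cite{O1} for pairs and in \cite{O2} for every $j$.

Much more is known about single points. For the continuous-time walk, Jego \cite{J3} showed that their number, multiplied by $n^{-2(1-\alpha)}\log n$, converges in law. The limit is a multiple of the mass of the Brownian multiplicative chaos of \cite{BBK,AHS,J1}. Abe and Biskup \cite{AB} and Abe, Biskup and Lee \cite{ABL} obtained limit theorems for level sets at times comparable to the cover time. As is pointed out in \cite{ABL}, such theorems do not see the scale $n^\beta$. To our knowledge, neither the order of $|\Theta_n|$ nor its limit law was known for any $\alpha$, $\beta$ and $j$. We determine both for all values of the parameters.

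\section{Framework and principal results}

Put $\gamma:=2\sqrt\alpha$ and $\beta_c:=\frac j{j-1}(1-\sqrt\alpha)$. Define $\lambda$, $\sigma$ and $\kappa$ as follows.
\[
\begin{array}{l|c|c|c}
\text{phase}&\lambda&\sigma&\kappa\\ \hline
\text{subcritical, }\beta<\beta_c&\gamma/(j-(j-1)\beta)&j\lambda&(j+1)/2\\
\text{critical, }\beta=\beta_c&2/j&2&(j+2)/2\\
\text{frozen, }\beta>\beta_c&2-2(1-\sqrt\alpha)/\beta&2&j/2+j\lambda
\end{array}
\]
In every phase, $(1-\beta)\sigma+\beta\lambda=\gamma$, $\sigma=\min(2,j\lambda)$ and $0<\lambda<\sigma$. Let
\[
p:=\frac\sigma{j\lambda}\le1,\qquad \rho:=(1-\beta)\Big(2-\frac{\sigma^2}2\Big)+j\beta\Big(2-\frac{\lambda^2}2\Big),\qquad \iota:=1_{\{\sigma=2\}}.
\]
For $j=2$, $\rho$ is the exponent of \cite{O1}.

Let $W$ be a planar Brownian motion from $0$, stopped on leaving the unit disc $\mathbb D$. Let $\bar X_k(z)^2$ be $e^k$ times the local time of $|W-z|$ at $e^{-k}$. Jego proved in \cite[Theorem 1.1]{J1} for $\sigma<2$, and in \cite[Theorem 1.1]{J2} for $\sigma=2$, that as $k\to\infty$
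\begin{equation}\label{chaos}
\sqrt k\,(2k-\bar X_k(z))^\iota\,e^{\sigma\bar X_k(z)-\sigma^2k/2}\,dz\longrightarrow\cM_\sigma
\end{equation}
weakly in probability. The Brownian multiplicative chaos $\cM_\sigma$ is a positive measure without atoms, and $0<\cM_\sigma(\mathbb D)<\infty$ a.s.\ \cite{J1,J2,J3}.

\begin{thm}\label{main}
For all $0<\alpha,\beta<1$ and $j\ge2$, there is $c\in(0,\infty)$ such that
\[
\frac{(\log n)^\kappa}{n^\rho}\sum_{(x_1,\dots,x_j)\in\Theta_n}\delta_{x_1/n}\longrightarrow\Xi
\]
in law for the weak topology on $\bar{\mathbb D}$. If $\beta\le\beta_c$, then $\Xi=c\cM_\sigma$. If $\beta>\beta_c$, then
\[
E[e^{-\Xi(f)}\mid\cM_2]=\exp(-c\,\cM_2(f^p))\qquad\text{for continuous }f\ge0.
\]
In particular,
\[
\frac{(\log n)^\kappa}{n^\rho}|\Theta_n|\xrightarrow{\ \mathrm{law}\ }
\begin{cases}c\,\cM_\sigma(\mathbb D)&(\beta\le\beta_c),\\ (c\,\cM_2(\mathbb D))^{1/p}\,\mathcal S_p&(\beta>\beta_c),\end{cases}
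\]
where $\mathcal S_p$ is independent of $\cM_2$ and $Ee^{-\theta\mathcal S_p}=e^{-\theta^p}$.
\end{thm}

For pairs, $\kappa$ equals $3/2$, $2$ and $5-4(1-\sqrt\alpha)/\beta$ in the three phases. The next result contains the almost sure theorem of \cite{O1}.

\begin{thm}\label{as}
For all $0<\alpha,\beta<1$ and $j\ge2$, there is $C<\infty$ such that, a.s.\ for all large $n$,
\[
(\log\log n)^{-C}\le\frac{(\log n)^\kappa}{n^\rho}|\Theta_n|\le(\log n)^C .
\]
Moreover, $\liminf_{n\to\infty}\log(n^{-\rho}|\Theta_n|)/\log\log n=-\kappa$ a.s.
\end{thm}

\begin{rem}\label{const}
Let $c_0:=\gamma_{\rm Euler}+\frac12\log8$ and, with $z_1=0$,
\[
c_*:=\frac{e^{\lambda^2(c_0/2-\pi/8)}}{\lambda\sqrt{2\pi}}\Big(1-\frac{\lambda\beta}\gamma\Big)^{1/2},\qquad
I_j:=\int\prod_{i<i'}\frac{1_{\{|z_i-z_{i'}|\le1\}}}{|z_i-z_{i'}|^{\lambda^2}}\,dz_2\cdots dz_j .
\]
For $\beta\le\beta_c$, the proof gives
\[
c=\Big(\frac2\pi\Big)^{\iota/2}c_*^j\,I_j\,\beta^{-j/2}\Big(\frac{\lambda\beta}{\gamma(1-\beta)}\Big)^{(1+\iota)/2}.
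\]
For $\beta>\beta_c$, the measure $\Xi$ is purely atomic, and its normalized atoms have the Poisson--Dirichlet law with parameter $p$. We have no closed formula for $c$ in this phase. We also do not determine the best power of $\log n$ in the upper bound of Theorem \ref{as}.
\end{rem}

The parameters have the following meaning. Around a typical tuple, the square root of the local time grows with slope $\sigma$ in the logarithmic scale from radius $n$ down to $n^\beta$. Below that radius it grows with slope $\lambda$ around each of the $j$ points. The pair $(\sigma,\lambda)$ maximizes the expression defining $\rho$ subject to $(1-\beta)\sigma+\beta\lambda=\gamma$ and $\sigma\le2$. When $\beta>\beta_c$, the second constraint is active, and a bounded number of discs of radius $n^\beta$ carry most of the tuples.

Exponents for pairs were first obtained for late points in \cite{DPRZ2} and for high points of the Gaussian free field (GFF) in \cite{Dav}. The value of $\rho$ for general $j$ was announced for late points in \cite{O3}. Stable limits driven by critical chaos are known for exponentials of Gaussian fields \cite{MRV,BL2}. For the extremes of planar local times, see the tightness theorem of Rosen \cite{Ros} and the recent limit laws for cover times \cite{LS,Zh,DRZ}. None of these results is used below.

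We now describe the proof. We average the local time over level sets of Green's function on the cable graph of \cite{Lu}. This gives an exact Bessel process, as circles do for Brownian motion in \cite{J1,J2}. Large scales are decoupled by crossing numbers, following \cite{DPRZ2}, and are controlled by barrier estimates in the manner of \cite{Br,BDZ}. Near the scale $n^\beta$, we use the second Ray--Knight theorem instead. There we adapt the deconvolution idea of \cite{AB,ABL} so that it works under a rare conditioning. Finally, a one-point asymptotic formula yields a Mecke-type identity, which determines the limit in all three phases at once.

Section \ref{prelim} contains the preliminary results, and Section \ref{key} treats the scales near $n^\beta$. Theorems \ref{main} and \ref{as} are proved in Sections \ref{pfmain} and \ref{pfas}.

\section{Preliminary results}\label{prelim}

\subsection{Notation}
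We prove Theorem \ref{main} for slightly perturbed parameters. Let $L:=\log n$, and let $r$ and $u$ satisfy
\begin{equation}\label{adm}
L_r:=\log r=\beta L+O(\log L),\qquad u=\gamma L+O(\log L).
\end{equation}
Write $K(z)=K(\tau_n,z)$, and call $z$ \emph{favorite} if $\pi K(z)\ge u^2$. Let $\Theta(n,r,u)$ be the set of $j$-tuples of favorite points with diameter at most $r$. Put $t:=\log(n/r)$, and let $\omega$ equal $1$, $t^{1/2}$ and $t^{3/2}$ in the three phases. Define $b$ and $a$ by
\[
b:=r^{2+\lambda^2/2}L_r^{-1/2}e^{-\lambda(u-\sigma t)},\qquad (b^j/a)^p=e^{-2t+\sigma^2t/2}\,t^{1/2}\omega .
\]
We normalize the number of tuples by $a$. When $r=n^\beta$ and $u=\gamma L$, this is a constant multiple of $n^\rho L^{-\kappa}$.

Fix a small $\eta>0$ and a continuous $f>0$ on $\bar{\mathbb D}$. Constants $c,C$ may depend on them, and $n$ is always large. Let
\[
\Lambda:=\{x\in\lceil r\rceil\mathbb Z^2:\eta n\le|x|\le(1-\eta)n\},
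\]
so that $|\Lambda|\le Ce^{2t}$. Let $Y_x$ be $f(x/n)/a$ times the number of tuples with $x_1\in x+[0,\lceil r\rceil)^2$, except that $Y_x:=0$ if $D(x,3r)$ contains fewer than $L^3$ favorite points.

The number of tuples discarded by this exception is at most $L^{3j}$ times the number of favorite points. Since $K(z)$ has a geometric tail, its mean is at most $n^{2-2\alpha+o(1)}$. The choice $(\gamma,\gamma)$ in the maximization above gives $\rho\ge(2-2\alpha)(1+(j-1)\beta)$. Hence
\begin{equation}\label{discard}
P(\text{more than }an^{-c}\text{ tuples are discarded})\le n^{-c}.
\end{equation}

For $0\le s\le t$, let $\langle s\rangle:=1+\min(s,t-s)$ and $g(s):=\langle s\rangle^{1/20}$. Let $\cT$ consist of the times $i^{40/39}$ and $t-i^{40/39}$, for integers $i\ge0$ with $(i+1)^{40/39}\le t/2$. The gap of $\cT$ at $s$ is at least $1$ and is of order $g(s)^{1/2}$. We fix a time $s_0\in\cT$ that is large in terms of $\eta$ and does not depend on $n$.

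\subsection{The radial process}
We realize the walk as the sequence of successive distinct vertices visited by Brownian motion $B$ on the cable graph of $\mathbb Z^2$. The motion is killed at the vertices outside $D(0,n)$. Its local time $\ell$ is normalized so that, given the walk, $\ell(z)/\pi$ is a sum of $K(z)$ standard exponential variables at each vertex $z\ne0$. These sums are independent. We have $E^y\ell(z)=2G(y,z)$, where $G$ is $\pi/2$ times Green's function of the walk at the vertices. Write $\ell(\nu)=\int\ell\,d\nu$.

Let $x$ be a vertex with $\eta n/2\le|x|\le(1-\eta/2)n$, and put $c_x:=\log(1-|x/n|^2)$. The expansion of the potential kernel \cite[Theorem 4.4.4]{LL} gives, for vertices $y\neq x$ and in complex notation,
\begin{equation}\label{green}
G(x,y)=\log\frac{|n^2-x\bar y|}{n|x-y|}+O\Big(\frac1{|x-y|}\Big),\qquad G(x,x)=L+c_x+c_0+o(1).
\end{equation}
For $s_0\le s\le t$, define
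\[
\mathfrak g_x:=G(x,\cdot)-c_x,\qquad U_s(x):=\{\mathfrak g_x>s\}.
\]
The set $U_s(x)$ lies between two discs about $x$ with radii comparable to $ne^{-s}$, and it does not contain $0$. Both radii are asymptotic to $ne^{-s}$ when $s\to\infty$. Let $\nu_{x,s}$ be the harmonic measure of $\partial U_s(x)$ from $x$. The Markov property and \eqref{green} give
\begin{equation}\label{pot}
G\nu_{x,s}=G(x,\cdot)\wedge(s+c_x),\qquad \|G\nu_{x,s}-G\nu_{y,s}\|_\infty\le Ce^s|x-y|/n .
\end{equation}
Set
\[
X_s(x):=\ell(\nu_{x,s})^{1/2},\qquad \cE_s(x):=e^{\sigma X_s(x)-\sigma^2s/2}.
\]
Let $\cR_s$ be generated by the path $\mathfrak g_x(B)$ with its excursions above $s$ removed. For consecutive times $s<s'=s+d$ of $\cT$, let $N$ be the number of upcrossings of $[s,s']$ by $\mathfrak g_x(B)$. We omit $x$ when no confusion can arise. Under the auxiliary law $\sP$, the process $X$ is a real Brownian motion with drift $\sigma$.

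\begin{lem}\label{radial}
The process $(X_s)_{s\ge s_0}$ is a zero-dimensional Bessel process with respect to $(\cR_s)$. For $k\le s$, $v,\theta\ge0$ and $0\le y\le s$,
\begin{gather}
P(X_s\ge v)\le e^{-v^2/2s},\qquad E[e^{\theta X_s}\mid\cR_k]\le2e^{\theta X_k+\theta^2(s-k)/2},\label{tail}\\
E[\cE_s^2;X_s\le2s-y]\le s^Ce^{2s-cy}.\label{square}
\end{gather}
For a functional $F\ge0$ of $X$ on $[k,s]$,
\begin{equation}\label{girs}
E[\cE_sF;X_s>0\mid\cR_k]=\cE_k\,\sE[J_sF],\qquad J_s:=\Big(\frac{X_k}{X_s}\Big)^{1/2}e^{-\frac38\int_k^sX^{-2}}1_{\{\min_{[k,s]}X>0\}},
\end{equation}
where $X$ starts from $X_k$ under $\sP$. Given $\cR_s$, the number $N$ is Poisson with mean $X_s^2/2d$. For $0\le\theta\le1$,
\begin{equation}\label{cross}
E[e^{\theta N}\mid X_{s'}]\le\exp(C\theta(1+X_{s'}^2)).
\end{equation}
\end{lem}

\begin{proof}
The function $\mathfrak g_x$ is harmonic away from $x$, where it is maximal. Thus $\mathfrak g_x(B)$ is a time change of a Brownian motion reflected at $\mathfrak g_x(x)$ and killed at $-c_x$. By Tanaka's formula and \eqref{pot}, its local time at $s$ is $X_s^2$. The first assertion is therefore the Ray--Knight theorem, and \eqref{girs} is Girsanov's formula for Bessel processes \cite[Chapter XI]{RY}.

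When positive, $X_s^2$ is exponential with mean $2(s+c_x)\le2s$. This gives the first bound in \eqref{tail}, and \eqref{square} follows by integration. The second bound holds because $X$ is dominated by a reflected Brownian motion.

Excursions of height $d$ occur at rate $1/2d$ in local time. Applied above $s$, this gives the Poisson law. Applied below $s'$, it shows that, given $X_{s'}$, the variable $N-1$ is dominated by a Poisson variable with mean $X_{s'}^2/2d$.
\end{proof}

\begin{lem}\label{cont}
Let $\nu,\nu'$ be probability measures with $G\nu,G\nu'\le M$ and $|G\nu-G\nu'|\le\delta$. Then
$P(|\ell(\nu)-\ell(\nu')|>v)\le Ce^{-cv/\sqrt{M\delta}}$. The same holds for additive functionals of $W$.
\end{lem}

\begin{proof}
Put $\mu=\nu-\nu'$. For every starting point $z$,
\[
E^z\ell(\mu)^2=8\int G(z,y)\,G\mu(y)\,\mu(dy)\le16M\delta .
\]
By the strong Markov property, the same bound holds for the increment after any stopping time. The John--Nirenberg inequality for continuous processes \cite[Section I.6]{Ba} then gives the claim.
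\end{proof}

\subsection{Decoupling}
Let $s<s'=s+d$ be consecutive in $\cT$, with $s\ge s_0$. Remove from $B$ the excursions in the annulus $\{s<\mathfrak g_x<s'\}$ that join its two boundaries. There remain $N$ \emph{inner pieces}, which begin and end at level $s'$, and $N+1$ \emph{outer pieces}. Let $\cO$ be generated by the outer pieces. It contains $\cR_s$ and $\sigma(N)$. A function of the inner pieces is called \emph{inner}.

The \emph{wired model} in $U_s(x)$ with parameter $h$ is Brownian motion on $U_s(x)$ with the boundary glued to one point. It starts at that point and runs until $\ell=h^2$ there. Its crossing number is Poisson with mean $h^2/2d$.

\begin{lem}\label{dec}
Let $\varepsilon:=Ce^{-cd}$. There is a probability measure $Q$ such that, for every inner $F\ge0$,
\[
e^{-\varepsilon N}Q^{\otimes N}(F)\le E[F\mid\cO]\le e^{\varepsilon N}Q^{\otimes N}(F).
\]
The same holds in the wired model, with the same $Q$.
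\end{lem}

\begin{proof}
Use the Markov property and the last-exit decomposition. The joint law of the pieces is a product of path measures and of one factor $\mathsf k(z,y)$ for each removed excursion. Here $z$ and $y$ are its outer and inner endpoints. By reversibility, $\mathsf k$ is the same for both directions. It is proportional to the derivative at $y$ of $h_z$, the probability of leaving the annulus at $z$.

Let $h_\Sigma=\sum_zh_z$. It suffices to show that $h_z/h_\Sigma$ is constant near the inner boundary up to a factor $1+O(e^{-cd})$. Indeed, $\mathsf k(z,y)$ then factorizes up to that error.

Let $m_\varrho$ and $M_\varrho$ be the infimum and supremum of $h_z/h_\Sigma$ on the part of the annulus inside $D(x,\varrho)$. Suppose that $D(x,2\varrho)\setminus D(x,\varrho/2)$ lies in the annulus. The functions $h_z-m_{2\varrho}h_\Sigma$ and $M_{2\varrho}h_\Sigma-h_z$ are nonnegative and harmonic up to radius $2\varrho$, and they vanish on the inner boundary. Harnack's inequality at radius $\varrho$ and the maximum principle give
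\[
M_\varrho-m_\varrho\le(1-c)(M_{2\varrho}-m_{2\varrho}).
\]
Applied to $h_z$ and $h_\Sigma$, they give $M_\varrho\le Cm_\varrho$. We conclude by iterating over at least $cd$ dyadic radii.
\end{proof}

\subsection{A barrier estimate}
For $A\ge1$ and $k\le T$ in $\cT$, define
\begin{gather*}
V_s(x):=\frac st\Big(2t-\log t-\frac{\log f(x/n)}{j\lambda}\Big)-X_s(x),\\
\Omega_A[k,T]:=\{V_s\ge-A-g(s)\text{ for all }s\in\cT\cap[k,T]\}.
\end{gather*}
Let $\sP_{v,z}$ be $\sP$ conditioned on $V_k=v$ and $V_T=z$. Under this law, $V$ is a Brownian bridge.

\begin{lem}\label{bar}
$(1)$ There are absolute constants $C,y_0$ such that, for $y\ge y_0$,
\[
(T-k)\,\sP_{v,z}(\Omega_A[k,T])\le(2+C/y)\,(v_++A+Cg(k)+2y)\,(z_++A+Cg(T)+2y).
\]
$(2)$ Fix $A$, $k$ and $t-T$. There are $\epsilon_m\to0$ such that, for all $n,v,z$,
\begin{multline*}
(T-k)\,\sP_{v,z}\big(\Omega_A[k,T],\ V_s\le g(s)+1\text{ for some }s\in\cT\cap[k,T]\text{ with }\langle s\rangle\ge m\big)\\
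\le\epsilon_m(1+|v|)(1+|z|).
\end{multline*}
\end{lem}

\begin{proof}
Condition on the values at the times of $\cT$. On a gap $[s,s+d]$, the path falls $g(s)+y$ below its chord with probability $e^{-2(g(s)+y)^2/d}$. These probabilities sum to at most $Ce^{-cy}$. At the price of a factor $1+Ce^{-cy}$, we may therefore assume that $V\ge-A-y-Cg$ on all of $[k,T]$.

Put $\tau=T-k$ and $\varrho(s)=\min(s-k,T-s)$, and let $\bar g$ be the chord of $g$ over $[k,T]$. Since $g\le\varrho^{1/20}+2\bar g$, the bridge $V'=V+A+y+2C\bar g$ satisfies $V'\ge-C\varrho^{1/20}$. Let $v',z'\ge0$ be its endpoints. For $y'\ge1$, the reflection principle gives
\begin{equation}\label{refl}
\sP_{v,z}(\min V'\ge-y')\le2(v'+y')(z'+y')/\tau .
\end{equation}
The joint density of the time $s$ and the value $-y''$ of the minimum equals $\frac{2(v'+y'')(z'+y'')}{(s-k)(T-s)}$ times the density of $V'_s$ at $-y''$. It is thus at most $C\tau^{-1}(v'+y'')(z'+y'')\varrho(s)^{-3/2}$. Integrating over $y''\ge y'$ and $\varrho(s)\ge c(y'')^{20}$, we get
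\begin{equation}\label{deep}
\sP_{v,z}(V'\ge-C\varrho^{1/20},\ \min V'<-y')\le C\tau^{-1}(v'+y')(z'+y')(y')^{-9}.
\end{equation}
Taking $y'=y$ proves (1).

For (2), take $y=y_0$. Condition on $V_s$ and apply \eqref{refl} on both sides of $s$. This gives
\[
\sP_{v,z}(\min V'\ge-y',\ V_s\le g(s)+1)\le C\tau^{-1}(v'+y')(z'+y')(y'+g(s))^3\varrho(s)^{-3/2}.
\]
Sum over $s$, add \eqref{deep}, and let $m\to\infty$ and then $y'\to\infty$.
\end{proof}

\section{Key lemmas for the proof of Theorem \ref{main}}\label{key}

\subsection{Comparison with the free field}
Fix $x\in\Lambda$ and consecutive times $t_0<t_1$ of $\cT$ with $w:=t-t_0\in[\frac12t^{1/20},4t^{1/20}]$. Put $U=U_{t_0}(x)$. We always work on the event $\{X_{t_0}\le t^2\}$, which is implied by the barrier at time $t_0$.

Define $\bP^\pm$ by sampling $(X_s)_{s\le t_0}$ with its true law, and then running the wired model in $U$ with $h=e^{\pm\varepsilon}X_{t_0}$. Here $\varepsilon$ is smaller than every power of $1/t$. Weighting a Poisson law by $e^{\pm2\varepsilon N}$ multiplies its mean by $e^{\pm2\varepsilon}$. Hence Lemmas \ref{radial} and \ref{dec} give
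\begin{equation}\label{hyb}
(1-o(1))\,\bE^-[F\mid X_k]\le E[F\mid\cR_k]\le(1+o(1))\,\bE^+[F\mid X_k]
\end{equation}
for every $F\ge0$ that depends on $(X_s)_{k\le s\le t_0}$ and on the inner pieces. We write $\bP$ for either of $\bP^\pm$.

We use the generalized second Ray--Knight theorem of \cite{EKMRS}, in the cable version of \cite{Lu}. It provides centered Gaussian fields $\phi,\psi$ with covariance $G_U$ (Green's function of $U$) such that $\psi$ is independent of the wired motion and
\begin{equation}\label{RK}
\ell+\psi^2=(h+\phi)^2\quad\text{on }U .
\end{equation}
By \eqref{green}, for $y,z\in\bar U_{t_1}(x)$,
\begin{equation}\label{GU}
G_U(y,z)=G(y,z)-c_x-t_0+o(1)=\log\frac{ne^{-t_0}}{|y-z|\vee1}+O(1).
\end{equation}
At vertices, the last error is $c_0+o(1)$ if $y=z$, and $o(1)$ if $|y-z|\to\infty$.

Put $X^*_s(y):=X_{t_0}(x)+\phi(\nu_{y,s})$ for $s>t_0$, and $X_s^*(x):=X_s(x)$ for $s\le t_0$. A star on $V$, $\cE$ or an event means that $X$ is replaced by $X^*$. Let $\cH_s$ be generated by $X^*(x)$ up to time $s$. Since $G_U\nu_{x,s}=\mathfrak g_x\wedge s-t_0$, we have two facts.
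\begin{itemize}
\item After $t_0$, the process $X^*(x)$ is a Brownian motion. Thus \eqref{girs} holds for $X^*$ and $s\ge t_0$, with $J_{t_0}$ and $\{X_{t_0}>0\}$ in place of $J_s$ and $\{X_s>0\}$.
\item On $\bar U_s(x)$, the field $\phi-\phi(\nu_{x,s})$ is independent of $\cH_s$ and has covariance $G_U-(s-t_0)$.
\end{itemize}

Consider the $y\in\Lambda$ and $s\in\cT$ with $U_s(y)\subset U_{t_1}(x)$. Let $\cB$ be the event that $X_{t_0}<\sigma t/2$, or that $|X_s(y)-X_s^*(y)|>t^{-1/3}$ for some such $y,s$.

\begin{lem}\label{coup}
For such $y,s$ and $v\ge0$, we have $\bP(X_s(y)\ge h+v\mid\cH_{t_0})\le e^{-cv^2/w}$. On $\{X_{t_0}\ge\sigma t/2\}$, we have $\bP(\cB\mid\cH_{t_0})\le e^{-w^2}$.
\end{lem}

\begin{proof}
Let $\nu=\nu_{y,s}$, so that $G_U\nu\le Cw$. By \eqref{RK}, the conditional mean of $e^{\theta\ell(\nu)}$ is at most $\exp(h^2\theta/(1-C\theta w))$. Chernoff's bound gives the first claim. Next,
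\[
X_s(y)^2=(h+\phi(\nu))^2-\phi(\nu)^2+(\phi^2-\psi^2)(\nu).
\]
The variables $\phi^2(\nu)$ and $\psi^2(\nu)$ have the same mean. After centering, each lies in a second Wiener chaos and has variance $2\iint G_U^2\,d\nu\,d\nu\le Ctw$. It therefore has an exponential tail at scale $\sqrt{tw}$. Also $\phi(\nu)$ has variance at most $Cw$. So the last two terms are at most $ct^{2/3}$ outside an event of probability $C\exp(-ct^{1/6}w^{-1/2})$. A union bound over at most $e^{Cw}$ pairs $(y,s)$ finishes the proof.
\end{proof}

Given the walk, the favorite points satisfy $\ell\ge u^2$ independently, each with probability at least $1/3$. Recall that $Y_y=0$ unless there are $L^3$ of them in $D(y,3r)$. Hence, outside an event of conditional probability $e^{-cL^3}$,
\[
Y_y\le C\hat Y_y,\qquad \hat Y_y:=a^{-1}\big|\{z\in\mathbb Z^2\cap D(y,3r):|h+\phi(z)|\ge u\}\big|^j .
\]
Since $Y_y\le n^C$, this exceptional event affects none of our estimates, and we ignore it.

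\subsection{Moments}
For $1\le q<4/\lambda^2$, let $\vartheta(q):=2q-\lambda^2q(q-1)/2$. This exceeds $2$ when $q>1$. We use Kahane's moment bound; see \cite[Section 2]{RV}. It states that if a centered Gaussian field $\chi$ on a lattice square of side $\delta r\in[1,r]$ has covariance at most $\log\frac r{|z-z'|\vee1}+C$, then
\begin{equation}\label{kah}
E\Big(r^{-2}\sum_ze^{\lambda\chi(z)-\lambda^2E\chi(z)^2/2}\Big)^q\le C\delta^{\vartheta(q)} .
\end{equation}

\begin{lem}\label{mom0}
Let $\phi^0$ be the zero-boundary GFF in a disc whose radius is a fixed multiple of $r$. Let $Q$ be a square of side $\delta r\le r$ at distance at least $r$ from the boundary. For $n\ge n_0(\delta)$ and all $v\in\mathbb R$,
\[
E|\{z\in\mathbb Z^2\cap Q:\phi^0(z)\ge v\}|^q\le C\delta^{\vartheta(q)}\big(r^{2+\lambda^2/2}L_r^{-1/2}e^{-\lambda v}\big)^q .
\]
\end{lem}

\begin{proof}
Exponential tilting gives $P(\mathcal N(0,s)\ge v)\le Cs^{-1/2}e^{-\lambda v+\lambda^2s/2}$ for all $v$. This settles the case $q=1$.

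For $q>1$, cut $Q$ into squares of side about $\sqrt r$. Sort them into boundedly many classes so that the tripled squares in a class are disjoint. Fix a class and condition on the field outside its tripled squares. The counts $n_i$ in the small squares become independent. Rosenthal's inequality bounds the conditional $q$th moment of their sum by
\[
C\Big(\sum_iE'n_i\Big)^q+C\sum_iE'n_i^q,
\]
where $E'$ is the conditional expectation.

The conditional variances are $L_r/2+O(1)$. So the tilting bound, followed by \eqref{kah} for the conditional mean field, gives the required estimate for the first term. For the second, use $n_i\le\sum_ze^{\lambda(\phi^0(z)-v)}$ and \eqref{kah} with $\delta=r^{-1/2}$. Its mean is at most $Cr^{1-\vartheta(q)/2}(r^{2+\lambda^2/2}e^{-\lambda v})^q$, which is negligible.
\end{proof}

For $1\le j\theta<4/\lambda^2$, put
\[
\Pi_s(\theta):=(b^j/a)^\theta\exp\big(j\lambda\theta(X_s^*-\sigma t)+\tfrac12(j\lambda\theta)^2(t-s)\big).
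\]
The value $\theta=p$ lies in the interior of this range, and $\Pi_s(p)=e^{-2t}t^{1/2}\omega\,\cE_s^*$.

\begin{lem}\label{mom}
Let $t_0\le s\le t-2$. On $\{X_s^*\ge-1\}$, we have $\bE[\hat Y_x^\theta\mid\cH_s]\le C\Pi_s(\theta)$. If, in addition, $D(y,6r)\subset U_{s\vee t_1}(x)$ and $|x-y|=ne^{-k}\ge12r$, then
\[
\bE[\hat Y_x^\theta\hat Y_y^\theta\mid\cH_s]\le C\,\Pi_s(\theta)^2e^{(j\lambda\theta)^2(k-s)}.
\]
\end{lem}

\begin{proof}
In $D(x,5r)$ and $D(y,5r)$, write $\phi-\phi(\nu_{x,s})$ as a harmonic part $\chi$ plus independent zero-boundary fields. Apply Lemma \ref{mom0} to these fields and their negatives. Given $\chi$ and $\cH_s$, the mean of $\hat Y_x^\theta$ is then at most
\[
C(b^j/a)^\theta\exp\Big(j\lambda\theta\big(X_s^*-\sigma t+\max_{D(x,3r)}|\chi|\big)\Big).
\]
The same holds for $y$, independently.

By \eqref{GU}, $\chi$ has variance $t-s+O(1)$ on the two discs of radius $3r$, and covariance $k-s+O(1)$ between them. By harmonicity, $E(\chi(z)-\chi(z'))^2\le C|z-z'|/r$ within each disc. Dudley's bound shows that the maxima have bounded means. It remains to apply the Gaussian concentration inequality
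\begin{equation}\label{borell}
E\exp(\theta\max\chi')\le\exp(\theta E\max\chi'+\tfrac12\theta^2\max\operatorname{Var}\chi')
\end{equation}
to $\chi'=\pm\chi(z)$ and to $\chi'=\pm\chi(z)\pm\chi(z')$.
\end{proof}

\subsection{The local limit}
Fix a large $m$ with $T:=t-m\in\cT$, and let $D_0:=D(0,e^m/2)$. Let $\Phi$ be the centered Gaussian field on $D(0,e^m)$ with covariance $m-\log|z-z'|$. Let $\Phi_s$ be its average on the circle of radius $e^{t-s}$. Let $\mu$ be its Gaussian multiplicative chaos with parameter $\lambda$, normalized so that $E\mu$ is Lebesgue measure. Put
\[
\Delta:=\sigma t-X_T^*,\qquad \tilde b:=b\exp(-\lambda\Delta-\Delta^2/2L_r).
\]

\begin{prop}\label{local}
Let $\tilde P$ and $\tilde P^*$ be probability measures whose densities with respect to $\bP(\cdot\mid X_k)$ are at most $n^C$. Suppose that the first density depends only on $(X_s)_{s\le T}$, and the second only on $(X_s^*)_{s\le T}$. Assume that $\|\tilde P-\tilde P^*\|_{TV}\to0$, that $\tilde P^*(\cB)\to0$, and that $|\Delta|\le C\sqrt t$ under $\tilde P^*$. Then, under $\tilde P^*$, the conditional law given $\cH_T$ of
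\[
\Big(\tilde b^{-1}\sum_{z\text{ favorite}}\delta_{(z-x)/r}\Big|_{D_0},\ (X_s-X_T)_{s\in\cT,\,s>T}\Big)
\]
converges in probability to the law of $(c_*e^{\lambda^2m/2}\mu|_{D_0},(\Phi_s))$.
\end{prop}

\begin{proof}
Define three measures $\zeta_n^\phi,\zeta_n^\ell,\zeta_n^K$ on $D_0\times\mathbb R$. Each gives mass $1/\tilde b$ to $((z-x)/r,v_z)$ for every vertex $z$, where $v_z$ is, respectively,
\[
|h+\phi(z)|-u,\qquad\sqrt{\ell(z)}-u,\qquad\sqrt{\pi K(z)}-u .
\]

\emph{Step 1: the free field.} This step is a version of the level set theorem of \cite{BL1}. We identify the limit by shifts, in the spirit of \cite{Sh}. Under $\tilde P^*$, the field $\tilde\phi=\phi-\phi(\nu_{x,T})$ on $U_T(x)$ keeps its law and is independent of $\cH_T$. Its rescaled averages converge to those of $\Phi$. As in the proof of Lemma \ref{mom}, for a square $Q$ of side $\delta$,
\begin{equation}\label{zmom}
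\tilde E^*[\zeta_n^\phi(Q\times[v,\infty))^q\mid\cH_T]\le C\delta^{\vartheta(q)}e^{-\lambda qv}.
\end{equation}
Hence $\zeta_n^\phi$ is tight and uniformly integrable on sets $D_0\times[v,\infty)$. Since $\vartheta(q)>2$, its limit points have no atoms in the spatial variable.

Let $\zeta_\infty:=(2\pi)^{-1/2}e^{\lambda^2(m+c_0)/2}\mu\otimes e^{-\lambda v}dv$. Points with $h+\phi<0$ have a negligible mean count. The other relevant points have $\tilde\phi(z)=\lambda L_r+O(\sqrt{L_r})$, and $\operatorname{Var}\tilde\phi(z)=L_r+m+c_0+o(1)$. The Gaussian density shows that the mean of $\zeta_n^\phi$ converges to that of $\zeta_\infty$.

Conditioning on such a value shifts each average of $\tilde\phi$ by $\lambda+o(1)$ times its covariance with $\tilde\phi(z)$. It changes the covariances of the averages by $o(1)$. For two points at distance at least $\delta r$, the two shifts add. Their joint density is asymptotic to the product of the marginal densities times $\exp(\lambda^2\operatorname{Cov}(\tilde\phi(z),\tilde\phi(z')))$.

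These are the Cameron--Martin formulas for $\mu$ and for $\mu\otimes\mu$ off the diagonal. By uniform integrability, every joint limit point $(\zeta,\Phi)$ satisfies $E[\zeta\mid\Phi]=\zeta_\infty$. By Fatou's lemma and the absence of atoms, $E[\zeta\otimes\zeta\mid\Phi]\le\zeta_\infty\otimes\zeta_\infty$. The conditional variances therefore vanish, and $\zeta=\zeta_\infty$.

\emph{Step 2: two convolution identities.} We now work under $\tilde P$, where $\psi$ is still a GFF independent of $\ell$. Replacing $X_T^*$ by $X_T$ changes $\tilde b$ by a factor $1+o(1)$ in probability.

On sets $D_0\times[v,\infty)$, we have $\zeta_n^\ell\le\zeta_n^\phi$. As before, we also have $\zeta_n^K\le4\zeta_n^\ell+L^3/\tilde b$ for all integers $|v|\le 2u$, with high probability. By \eqref{zmom} with $q=1$, each of the three measures gives these sets mass at most
\begin{equation}\label{dom}
C_n(1+v^2)e^{-\lambda v}+o(1),\qquad\text{with }(C_n)\text{ tight}.
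\end{equation}
Let $(\zeta^\phi,\zeta^\ell,\zeta^K)$ be a joint limit point, and let $\mathcal N$ be standard normal. We claim that
\begin{equation}\label{conv}
\zeta^\ell=\zeta^K*\operatorname{Law}\Big(\frac{\sqrt\pi}2\mathcal N\Big),\qquad \zeta^\phi=\zeta^\ell*\operatorname{Law}\Big(\frac\beta{2\gamma}\mathcal N^2\Big),
\end{equation}
where the convolutions act on $v$. Take a continuous test function supported in $\{|v|\le M\}$.

Under $\bP$ and given the walk, its integral against $\tilde b\,\zeta_n^\ell$ is a sum of independent bounded variables. By Bernstein's inequality, it is close to its conditional mean, to within $o(\tilde b)$ under \eqref{dom}, outside an event of probability $e^{-cL^3}$. This remains true under $\tilde P$, whose density is at most $n^C$. The variable $\sqrt\ell-\sqrt{\pi K}$ converges in law to $\sqrt\pi\mathcal N/2$ as $K\to\infty$. For every $K$, it exceeds $v>0$ with probability at most $e^{-v^2/\pi}$. With \eqref{dom}, this proves the first identity.

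For the second identity, condition on $\ell$. If $\sqrt{\ell(z)}-u$ is bounded, then \eqref{RK} gives
\[
|h+\phi(z)|=\sqrt{\ell(z)}+\psi(z)^2/2u+o(1)
\]
in probability. The variables $\psi(z)/\sqrt{L_r}$ are asymptotically standard normal. They are asymptotically independent at two points at distance at least $\delta r$. Since $\zeta^\ell$ has no spatial atoms, Chebyshev's inequality gives the law of large numbers for these points.

It remains to discard the points with $u-\sqrt\ell\in[v,v+1]$ and $v$ large. Such a point reaches height $-M$ with conditional probability at most
\[
2\exp\Big(-\frac{(u-M)^2-(u-v)^2}{2L_r+Cw}\Big).
\]
For $v\le\epsilon L$ with $\epsilon$ small, this is at most $Ce^{-(\lambda+c)v}$, because $\gamma/\beta>\lambda$. Then \eqref{dom} applies. For $\epsilon L\le v\le u$, the number of these points is at most the number with $|h+\phi|\ge u-v-1$. The latter has $\tilde P^*$-mean at most $r^2\exp(-(\lambda L_r-v)_+^2/2L_r+o(L))$. In this range
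\[
(\lambda L_r-v)_+^2+u^2-(u-v)^2\ge\lambda^2L_r^2+cL^2,
\]
so the total contribution is $o(\tilde b)$ in probability. This proves \eqref{conv}.

\emph{Step 3: deconvolution.} The square of the second convolution in \eqref{conv} is convolution with an exponential law of rate $\gamma/\beta>\lambda$. It is inverted by $1+(\beta/\gamma)\partial_v$. Gaussian convolution is injective on positive measures with finite convolution, by the uniqueness of Laplace transforms. Both convolutions act on $e^{-\lambda v}dv$ by multiplication by a constant. Hence
\[
\zeta^K=e^{-\pi\lambda^2/8}(1-\lambda\beta/\gamma)^{1/2}\zeta^\phi\quad\text{a.s.}
\]
The corresponding difference at level $n$ thus tends to zero in probability, under both $\tilde P$ and $\tilde P^*$. Integrate over $v\ge0$ and use Step 1.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pfmain}

\subsection{Reduction to four propositions}
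Let $\cG_A$ be the event that $\Omega_A[s_0,t]$ holds for every $x\in\Lambda$. Put $p'=1$ if $p=1$. Otherwise fix $p'\in(p,1)$ with $jp'<4/\lambda^2$. Define
\[
\xi_x:=(Y_x\wedge1)1_{\Omega_A[s_0,t]},\qquad \xi_x^m:=\xi_x1_{\{V_s\ge g(s)\text{ for all }s\in\cT\cap[s_0,t]\text{ with }\langle s\rangle\ge m\}} .
\]
For $k\in\cT$ and $R\ge0$, let
\begin{gather*}
\cA_k:=\{|X_k-\sigma k|\le k^{2/3},\ X_k\le2k-k^{1/4}\},\qquad Z_x:=e^{-2t}\sqrt k\,(2k-X_k)^\iota\,\cE_k1_{\cA_k},\\
\Gamma_x:=1_{\Omega_A[k,t]}\,Y_x\exp\Big(-\sum_{y\in\Lambda,\,|y-x|\le Rr}Y_y\Big).
\end{gather*}
The symbol $o_k(1)$ denotes a quantity that tends to zero when $n\to\infty$ and then $k\to\infty$. Constants may depend on $A$, except in Section \ref{secbar}.

\begin{prop}\label{P1}
We have $\lim_{A\to\infty}\limsup_nP(\cG_A^c)=0$.
\end{prop}

\begin{prop}\label{P2}
$(1)$ For $s_0\le k\le t/4$,
\[
E[Y_x^{p'};\Omega_A[k,t]\mid\cR_k]\le Ce^{-2t}(1+X_k)^{1/2}(|V_k|+g(k))^\iota\,\cE_k .
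\]
$(2)$ We have $\lim_{m\to\infty}\limsup_n\sum_{x\in\Lambda}E[\xi_x-\xi_x^m]=0$.

\noindent$(3)$ If $k=\log_+\frac n{|x-y|\vee r}$, then $E[\xi_x^m\xi_y^m]\le C_me^{-4t+2k-cg(k)}$.
\end{prop}

\begin{prop}\label{P3}
There is $c_{A,R}\in(0,\infty)$, depending only on $A,R,\alpha,\beta,j$, such that
\[
\sum_{x\in\Lambda}E\Big[\big|E[\Gamma_x\mid\cR_k]-c_{A,R}f(x/n)^pZ_x\big|;\Omega_A[s_0,k]\Big]=o_k(1).
\]
If $p=1$, then $c_{A,R}=(2/\pi)^{\iota/2}c_*^jI_j(\lambda\beta/\gamma)^{(1+\iota)/2}$.
\end{prop}

Let $\cM$ be the restriction of $\cM_\sigma$ to the annulus $\{\eta\le|z|\le1-\eta\}$. We exclude the countably many $\eta$ for which $\cM_\sigma$ charges its boundary with positive probability.

\begin{prop}\label{P4}
The walks can be coupled with $W$ so that $Z:=\sum_{x\in\Lambda}Z_x\delta_{x/n}$ converges to $\cM$ in probability, as $n\to\infty$ and then $k\to\infty$.
\end{prop}

We deduce the theorem first, and prove the propositions afterwards.

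\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: tightness and separation.} Let $\Sigma=\sum_{x\in\Lambda}Y_x$. By subadditivity and Proposition \ref{P2}(1), for every $\Lambda'\subset\Lambda$,
\begin{equation}\label{area}
E\Big[\Big(\sum_{x\in\Lambda'}Y_x\Big)^{p'};\cG_A\Big]\le Ce^{-2t}|\Lambda'| .
\end{equation}
Thus $\Sigma$ is tight. There are at most $Ce^{4t-2k}$ pairs at distance about $ne^{-k}$, so $\sum_x\xi_x^m$ is bounded in $L^2$. By Proposition \ref{P2}(2), $\sum_x\xi_x$ is uniformly integrable.

Let $k^-$ be the predecessor of $k$ in $\cT$. Let $\cO$ and $N$ refer to the annulus between $k^-$ and $k$ around $x$. Put $\delta=C_1e^{-k^-}$, with $C_1$ so large that $Y_y$ and $Z_y$ are $\cO$-measurable when $|y-x|>\delta n$. Define
\[
\Sigma_x^{\rm mid}:=\sum_{Rr<|y-x|\le\delta n}Y_y,\qquad \Sigma_x^{\rm far}:=\sum_{|y-x|>\delta n}Y_y,\qquad \mathfrak z:=\max_{x\in\Lambda}\sum_{|y-x|\le\delta n}Z_y .
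\]
By \eqref{square} and $k-k^-\le Ck^{1/40}$,
\[
E\mathfrak z^2\le C\delta^2k^Ce^{2k-ck^{1/4}}=o_k(1).
\]
We also have
\begin{equation}\label{mid}
\lim_{R\to\infty}\limsup_k\limsup_nE\sum_x\xi_x(1\wedge\Sigma_x^{\rm mid})=0 .
\end{equation}
Indeed, let $A'\ge A$. On $\cG_{A'}$, the sum is at most $\sum\xi_x\xi_y$, taken over $Rr<|x-y|\le\delta n$ and with $A'$ in place of $A$. This tends to zero in probability by Proposition \ref{P2}(2) and (3). Letting $A'\to\infty$ and using uniform integrability, we obtain \eqref{mid}.

\emph{Step 2: an identity for the limit.} Let $H(Z)$ be a compactly supported Lipschitz function of $Z(1)$ and of finitely many other integrals of continuous functions. Let $Z^x$ be $Z$ without the terms with $|y-x|\le\delta n$. The variable
\[
O_x:=H(Z^x)\,e^{-\Sigma_x^{\rm far}}1_{\Omega_A[s_0,k^-]}
\]
is $\cO$-measurable. Write $\pi_A=P(\cG_A^c)$. Since $\Sigma e^{-\Sigma}\le1$ and $1_{\Omega_A[s_0,k^-]}\Gamma_x\le\xi_x$,
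\begin{equation}\label{e1}
\Big|E[H(Z)\Sigma e^{-\Sigma}]-\sum_xE[O_x\Gamma_x]\Big|\le C_H\pi_A+C_HE\sum_x\xi_x\big(1\wedge\Sigma_x^{\rm mid}+1\wedge\mathfrak z\big).
\end{equation}

Let $\cO'=\cR_{k^-}\vee\sigma(N)$, which is contained in both $\cO$ and $\cR_k$. For $F=\Gamma_x$ or $F=Z_x$, Lemma \ref{dec} gives
\[
E\big|E[F\mid\cO]-E[F\mid\cO']\big|\le E[(e^{2\varepsilon N}-1)F]\le C\varepsilon k^Ce^{-2t}.
\]
The last inequality uses Proposition \ref{P2}(1), \eqref{cross}, and the fact that $F=0$ unless $X_k\le3k$. Since $\varepsilon k^C\to0$, Proposition \ref{P3} yields
\begin{equation}\label{e2}
\sum_xE[O_x\Gamma_x]=c_{A,R}\sum_xE[O_xf(x/n)^pZ_x]+o_k(1).
\end{equation}

If $H(Z^x)\ne0$, then $Z(1)\le C_H+\mathfrak z$. Also $\sum_xZ_x(\Sigma-\Sigma_x^{\rm far})\le\mathfrak z\Sigma$. Hence
\begin{equation}\label{e3}
\Big|\sum_xE[O_xf(x/n)^pZ_x]-E[H(Z)Z(f^p)e^{-\Sigma}]\Big|\le C_H\big(\pi_A+E[\mathfrak z+\mathfrak z^2+1\wedge\mathfrak z\Sigma]\big).
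\end{equation}
Here $C_H$ does not depend on $A$ or $R$.

Let $(\Xi,\cM)$ be a joint limit point of the normalized measure of tuples in the annulus and of $\cM$. Combine \eqref{mid}--\eqref{e3} with Propositions \ref{P1} and \ref{P4}, and let $n$, $k$, $R$ and $A$ tend to infinity in this order. With $\bar c:=\limsup_A\limsup_Rc_{A,R}$, we get
\begin{equation}\label{mecke}
E\big[H(\cM)\,\Xi(f)e^{-\Xi(f)}\big]=\bar c\,E\big[H(\cM)\,\cM(f^p)e^{-\Xi(f)}\big].
\end{equation}
The constant $\bar c$ is finite, because the expectation on the right is positive for some $H$.

It is also positive. Otherwise every limit point $\Xi$ would vanish, and then $E\sum_x\xi_x\to0$ by uniform integrability. But Proposition \ref{P3} gives
\[
E\sum_x\xi_x\ge c_{A,0}E[Z(f^p);\cG_A]-o_k(1),
\]
which stays bounded below when $A$ is large.

\emph{Step 3: the Laplace transform.} Apply \eqref{mecke} to $\theta f$. The function $y(\theta)=E[e^{-\theta\Xi(f)}\mid\cM]$ satisfies
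\[
-\theta y'(\theta)=\bar c\,\theta^p\cM(f^p)\,y(\theta),\qquad y(0+)=1 .
\]
Hence $y(1)=\exp(-\bar c\,\cM(f^p)/p)$. This determines the law of $\Xi$ and proves the theorem in the annulus. For $p=1$, it says that $\Xi=\bar c\,\cM$.

\emph{Step 4: the origin and the boundary.} The triple $(5n,r,u)$ also satisfies \eqref{adm}, and $\Theta(n,r,u)\subset\Theta(5n,r,u)$. By the Markov property at $\tau_{2n}$, the set $\Theta(5n,r,u)$ also contains a copy of $\Theta(n,r,u)$ translated by $S_{\tau_{2n}}$.

So the numbers of tuples with $|x_1|\ge(1-2\eta)n$ and with $|x_1|\le2\eta n$ are stochastically dominated by the numbers of tuples of $\Theta(5n,r,u)$ with $x_1$ within $3\eta n$ of the circles of radii $n$ and $2n$. Apply \eqref{area}, \eqref{discard} and Proposition \ref{P1} in $D(0,5n)$, with $1/10$ in place of $\eta$. These numbers, divided by $a$, tend to zero in probability as $n\to\infty$ and then $\eta\to0$. This completes the proof.
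\end{proof}

\subsection{Proof of Proposition \ref{P1}}\label{secbar}
We first treat the times $s\le t-t^{1/20}$. By \eqref{pot} and Lemma \ref{cont}, $X_s(x)^2-X_s(y)^2$ has an exponential tail at scale $(se^s|x-y|/n)^{1/2}$. By chaining, the oscillation of $X_s^2$ over a square of side $ne^{-s}/s$ exceeds $v$ with probability at most $Ce^{-cv}$. There are at most $Cs^2e^{2s}$ such squares. With \eqref{tail}, we obtain, for $y\ge0$,
\[
P\Big(\max_{x\in\Lambda}X_s(x)>2s+y+C\Big)\le Cs^2e^{-2y}.
\]
In this range $g(s)\ge cs^{1/400}$ and $(s/t)\log t\le\log s$. So these times contribute at most $Ce^{-2A}$.

For later times, we use Section \ref{key} with $w\sim3t^{1/20}$. We first record that, for $s\in\cT$ with $s\ge t_0$,
\begin{equation}\label{ballot}
\bP\big(\Omega^*_{A+1}[s_0,s],\ V_s^*\in[z,z+1],\ X_{t_0}\ge\sigma t/2\big)\le CA(|z|+A+g(s))\,e^{-2s+2z}.
\end{equation}
To see this, use \eqref{girs} with $2$ in place of $\sigma$. On the event, $e^{2X_s^*-2s}\ge ct^{-2}e^{2s-2z}$. The density $J_{t_0}$ and the endpoint density each give a factor $t^{-1/2}$, and Lemma \ref{bar}(1) gives the remaining factor $t^{-1}$.

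Suppose that the first time at which the barrier fails at some point of $\Lambda$ is $s>t-t^{1/20}$. Choose $Ce^{2s}$ points $x\in\Lambda$ so that every $y\in\Lambda$ is within $ne^{-s}$ of one of them. Let $s^-$ be the last time of $\cT$ before $s-2$, so that $U_s(y)\subset U_{s^-}(x)$. For one of these $x$, the event $\Omega_A[s_0,s^-]$ holds and a nearby $y$ has $V_s(y)<-A-g(s)$. In particular, $X_s(y)\ge2t_0$.

By \eqref{hyb}, \eqref{tail} and Lemma \ref{coup}, the part of this event with $X_{t_0}\le2t_0-w^{3/2}$ has probability at most
\[
e^{Cw}\sum_{z\ge w^{3/2}}e^{-2t_0+2z-cz^2/w}\le e^{-2t-cw^2}.
\]
The part with $X_{t_0}>2t_0-w^{3/2}$ on which $\cB$ occurs satisfies the same bound.

On the remaining part, $z=V^*_{s^-}\ge-A-g(s^-)-1$, and
\[
\max_y\big(X_s^*(y)-X^*_{s^-}(x)\big)\ge z+A+g(s)-C .
\]
This maximum is independent of $\cH_{s^-}$. Its mean is bounded, by \eqref{pot} and Dudley's bound. By \eqref{borell}, it exceeds $v$ with probability at most $e^{-3v+C(s-s^-)}$. Summing \eqref{ballot} over $z$ and $x$, we obtain the bound
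\[
CA^2g(s)\exp(-2A-2g(s)+C(s-s^-)).
\]
Since $s-s^-\le Cg(s)^{1/2}$, the sum over $s$ is at most $CA^2e^{-2A}$. \qed

\subsection{Proof of Proposition \ref{P2}}
\emph{Parts (1) and (2).} Take $w\sim t^{1/20}$. Let $T'$ be the last time of $\cT$ before $t-2$, and put $c'=j\lambda(p'-p)$.

On the barrier event, $\Pi_{t_0}(\theta)^{p'/\theta}\le e^{Cw-2t}\cE_{t_0}$ for every admissible $\theta$. By \eqref{tail} with a parameter slightly below $\sigma$,
\[
\bE[\cE_{t_0};X_{t_0}<\sigma t/2\mid X_k]\le e^{-ct}\cE_k .
\]
Lemmas \ref{coup} and \ref{mom} and H\"older's inequality now show that $\cB$ contributes at most $e^{-2t-cw^2}\cE_k$.

Off $\cB$, we apply Lemma \ref{mom} at time $T'$, where
\[
\Pi_{T'}(p')\le Ce^{-2t}t^{1/2}\omega\,\cE^*_{T'}e^{-c'V^*_{T'}}.
\]
Then we apply \eqref{girs}, with $J_{t_0}\le C(X_k/t)^{1/2}$. Let $\cC$ be any event determined by $(X_s)_{s\in\cT\cap[k,T']}$, and let $\cC^+$ be its $1$-neighborhood in the maximum norm. The result is
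\begin{multline}\label{master}
E[Y_x^{p'};\Omega_A[k,t]\cap\cC\mid\cR_k]\\
\le Ce^{-2t}\cE_k\Big(X_k^{1/2}\,\omega\,\sE\big[e^{-c'V_{T'}};\Omega_{A+1}[k,T']\cap\cC^+\big]+e^{-cw^2}\Big).
\end{multline}

If $\sigma<2$, then $\omega=1$ and $c'=0$, which gives (1). Part (2) follows because $V$ has a positive drift under $\sP$.

If $\sigma=2$, integrate Lemma \ref{bar}(1) against the Gaussian density of $V_{T'}$. The expectation in \eqref{master} is at most $C(|V_k|+g(k))t^{-1/2}$ when $c'=0$, and at most $C(|V_k|+g(k))t^{-3/2}$ when $c'>0$. This gives (1). Using Lemma \ref{bar}(2) with $k=s_0$ gives (2).

\emph{Part (3), for $k\le t-2t^{1/20}$.} Let $s<s'$ be the first two times of $\cT$ after $\max(k+C,m,s_0)$. Here $C$ is chosen so that $U_s(x)$ and $U_s(y)$ are well separated. The variable $\xi_x^m$ is at most the inner variable
\[
F_x:=(Y_x\wedge1)1_{\Omega_A[s',t]}1_{\{X_{s'}\le2s'-g(s')\}}.
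\]
We have $E[F_x\mid\cR_{s'}]\le Cs^2e^{-2t}\cE_{s'}$. For $s'\le t/4$, this is (1). For $s'>t/4$, it follows from Lemma \ref{mom} at $t_0$ with $\theta=p$, and from \eqref{tail}.

Apply Lemma \ref{dec} around $x$ and then around $y$. This is legitimate because the crossing number $N_x$ around $x$ is determined by the outer pieces for $y$. The Cauchy--Schwarz and Jensen inequalities give
\begin{align*}
E[F_xF_y]&\le E\big[e^{2\varepsilon(N_x+N_y)}E[F_x\mid N_x]\,E[F_y\mid N_y]\big]\\
&\le\max_{x\in\Lambda}E\big[e^{4\varepsilon N}E[F_x\mid\cR_{s'}]^2\big]\le Cs^Ce^{-4t+2s'-cg(s')}.
\end{align*}
The last step uses \eqref{cross} and \eqref{square}. Since $s'-k\le C_m+Cg(k)^{1/2}$, the claim follows.

\emph{Part (3), for $k>t-2t^{1/20}$.} If $t-k\le m+3$, use $E\xi_x\le Ce^{-2t}$. Otherwise take $w\sim3t^{1/20}$, and bound $\xi_x^m\xi_y^m$ by $C\hat Y_x^p\hat Y_y^p$ on the barrier events for $x$.

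By Lemma \ref{mom}, the conditional mean of this product given $\cH_{t_0}$ is at most $e^{Cw-4t}\cE_{t_0}^2$. If $\sigma<2$, then \eqref{tail} gives $E[\cE_{t_0}^2;X_{t_0}\le2t_0]\le e^{(2-c)t}$, and we are done.

Let $\sigma=2$. If $X_{t_0}<t$, then $\cE_{t_0}\le e^{Cw}$. Together with H\"older's inequality, Lemma \ref{coup} and \eqref{square}, this shows that $\cB$ contributes at most $e^{-2t-cw^2}$. Off $\cB$, let $s$ be the last time of $\cT$ before $k-2$. Then $V_s^*\ge g(s)-1$ and $\Pi_s(p)\le Ce^{-2t+2s-2V_s^*}$. Lemma \ref{mom} and \eqref{ballot} give the bound
\[
C\sum_{z\ge g(s)-2}(|z|+g(s))\,e^{-2s+2z}\,e^{-4t+4s-4z}\,e^{4(k-s)}\le Ce^{-4t+2k-cg(k)}.
\]
This proves (3). \qed

\subsection{Proof of Proposition \ref{P3}}
We first show that, uniformly in $x$,
\begin{equation}\label{atyp}
E\big[(k+X_k)^{1/2}(|V_k|+g(k))^\iota\,\cE_k;\ \Omega_A[s_0,k]\setminus\cA_k\big]=o_k(1).
\end{equation}
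The part with $X_k\le\sigma k/2$ is exponentially small in $k$, by \eqref{tail}. For the rest, apply \eqref{girs} from time $s_0$, where $X_{s_0}$ is bounded. If $\sigma<2$, we get $C\sP(\cA_k^c)$. If $\sigma=2$, Lemma \ref{bar}(1) gives $Ck^{-1}\sE[(|V_k|+g(k))^2;\cA_k^c]$. Both tend to zero.

By \eqref{atyp} and Proposition \ref{P2}(1), we may assume that $\cA_k$ holds. We may also discard the $o(e^{2t})$ points $x$ within $Rr$ of the boundary of the annulus. It then suffices to show that, uniformly,
\[
\mathsf r:=\frac{\bE[\Gamma_x\mid X_k]}{f(x/n)^pZ_x}=c_{A,R}+o_k(1).
\]

\emph{Application of the local limit.} Fix $k$, a large $M$, and $T=t-m\in\cT$ with $e^m\ge2R+10$. Let $\mathcal I=\{|V_T|\le M\}$ in the frozen phase, and $\mathcal I=\{|X_T-\sigma t|\le M\sqrt t\}$ otherwise. Put
\[
\cD:=\Omega_A[k,T]\cap\mathcal I\cap\{X_{t_0}\ge\sigma t/2\}.
\]
By \eqref{master} and Lemma \ref{bar}(1), the contribution of $\cD^c$ to $\mathsf r$ vanishes as $n\to\infty$ and then $M\to\infty$. In the frozen phase, this uses the further consequence of Lemma \ref{bar}(1) that
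\begin{equation}\label{chi}
\sE\big[e^{-c'V_{T'}};\Omega_{A+1}[T,T']\mid V_T=z\big]\le\chi_m(z):=C\,\frac{|z|+g(T)}{m^{3/2}}\int_{-C}^\infty e^{-\frac{(z-z')^2}{4m}-\frac{c'z'}2}dz' .
\end{equation}

Let $\tilde P$ and $\tilde P^*$ have densities proportional to $\cE_T1_{\cD}$ and $\cE_T^*1_{\cD^*}$. By \eqref{girs}, the second corresponds to $\sP$ weighted by $J_{t_0}1_{\cD}$. In the integrals below, $J_{t_0}$ may be replaced by $(1+o_k(1))(k/t)^{1/2}$, with $o_k(1)$ independent of $m$ and $M$. For the upper bound, note that $|X_{t_0}-\sigma t|\le t^{2/3}$ outside an event of $\sP$-probability $e^{-t^c}$. For the lower bound, require also that $X_s\ge\sigma s/2$ on $[k,t_0]$. These two conditions have probability $1-o_k(1)$ under $\sP$. When $\sigma=2$, the same is true given $V_T$ and $\min V\ge0$, since $V$ is then a three-dimensional Bessel bridge.

If $\sigma<2$, then $\sP(\Omega_A[k,T])=1-o_k(1)$. If $\sigma=2$, then $v:=V_k\ge k^{1/4}-o(1)$. The reflection principle and Lemma \ref{bar}(1) with $y=g(k)$ give, in the range of $\mathcal I$,
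\begin{equation}\label{sand}
(2-o(1))\,vz_+\le t\,\sP_{v,z}(\Omega_A[k,T])\le(2+o_k(1))\,v\,\big(z_++Cg(k)+Cg(T)\big).
\end{equation}
The lower bound comes from the event $\{\min V\ge0\}$. In particular, for fixed $k$ and $M$, the normalizing constant of $\tilde P^*$ is of order $t^{-1/2}\omega^{-1}$.

We check that $\|\tilde P-\tilde P^*\|_{TV}\to0$. The event $\cB$ has negligible weight under both measures, by Lemma \ref{coup} and the Cauchy--Schwarz inequality. Off $\cB$, we have $\cE_T/\cE_T^*\to1$. Moreover, $\cD$ and $\cD^*$ can differ there only if some $X_s^*$ with $s\in\cT\cap(t_0,T]$ is within $t^{-1/3}$ of one of its thresholds. Given the past at $t_0$, this has $\sP$-probability at most $Cwt^{-1/3}$.

If $p=1$, then $\sP(\Omega_A[k,t_0])\le C_k/\omega$. In the frozen phase, we may assume $|V_{t_0}|\le w$ at a cost $e^{-cw}$, and
\[
\sP(\Omega_A[k,t_0],|V_{t_0}|\le w)\le C_kw^2/\omega .
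\]
Since $w^3t^{-1/3}\to0$, the hypotheses of Proposition \ref{local} hold.

The measure $\mu^{\otimes j}$ a.s.\ does not charge the boundary of the set that defines the tuples of a cell. Indeed, $\mu$ has no atoms, and $E\mu^{\otimes j}$ has a density off the diagonals. So the numbers of tuples in the cells near $x$, divided by $\tilde b^j$, converge jointly. Their limits $\cW_y>0$ are the corresponding integrals against $(c_*e^{\lambda^2m/2}\mu)^{\otimes j}$.

\emph{The case $p=1$.} Here
\[
\tilde b^j/a=e^{-2t}t^{1/2}\omega\,\cE_T^*\,e^{-\sigma^2m/2}e^{-j\Delta^2/2L_r},\qquad E\cW_x=c_*^je^{\sigma^2m/2}I_j .
\]
Under $\tilde P^*$, the variable $V_T^*$ is of order $t$ if $\sigma<2$, and of order $\sqrt t$ if $\sigma=2$. Therefore $\tilde b^j/a\to0$ in probability. The exponential in $\Gamma_x$ tends to $1$, and so does the indicator of the barrier after $T$. Lemma \ref{mom} at time $T$ with $\theta>1$ gives uniform integrability off $\cB$. Letting $M\to\infty$, we find
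\[
\mathsf r=(1+o_k(1))\,c_*^jI_j\,v^{-\iota}\omega\,\sE\big[e^{-j\Delta^2/2L_r};\Omega_A[k,T]\big].
\]
Now $1+jt/L_r\to\gamma/\lambda\beta$. For $\sigma<2$, the Gaussian integral gives $(\lambda\beta/\gamma)^{1/2}$. For $\sigma=2$, \eqref{sand} gives
\[
\sqrt{2/\pi}\int_0^\infty ze^{-\gamma z^2/(2\lambda\beta)}\,dz=\sqrt{2/\pi}\;\lambda\beta/\gamma .
\]

\emph{The frozen phase.} Here the definition of $V$ gives
\[
f(x/n)\,\tilde b^j/a\sim e^{-j\lambda(2m+V_T^*)},\qquad 1/\cE_T^*\sim e^{-2t}t^2f(x/n)^pe^{2m+2V_T^*}.
\]
For $z\in\mathbb R$, put $\mathcal Y_y=e^{-j\lambda(2m+z)}\cW_y$ and
\[
\varphi_m(z):=e^{2m+2z}E\Big[\mathcal Y_xe^{-\sum_{|y-x|\le Rr}\mathcal Y_y};\ z+2(s-T)-\Phi_s\ge-A-g(s)\ \text{for }s\in\cT,\,s>T\Big].
\]
We may take $R=0$ or $R^2\notin\mathbb Z$, so that the set of neighboring cells does not depend on $n$. The function $\varphi_m$ is then positive and continuous. It does not depend on $n$, $k$, $x$ or $f$. Up to the error from $\cD^c$, Proposition \ref{local} gives
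\[
\mathsf r=\frac{1+o(1)}{v\sqrt k}\,t^2\,\sE[J_{t_0}\varphi_m(V_T);\cD].
\]

We can write $\cW_x=e^{j\lambda\Phi_{T'}}\cW'$, where $\cW'$ is independent of $(\Phi_s)_{s\le T'}$. Its law does not depend on $m$, and $E(\cW')^{p'}<\infty$. Use $ye^{-y}\le y^{p'}$ and the Cameron--Martin formula. This gives $\varphi_m\le C\chi_m$ for $z\ge-A-g(T)$, and $\int\chi_m\le Cm^{-1/2}$ by \eqref{chi}.

Set $\bar c_m:=\sqrt{2/\pi}\int_0^\infty z\varphi_m(z)\,dz>0$. By \eqref{sand}, after letting $M\to\infty$,
\[
(1-o_k(1))\,\bar c_m\le\liminf_n\mathsf r\le\limsup_n\mathsf r\le(1+o_k(1))(\bar c_m+C_km^{-1/4}).
\]
The middle terms do not depend on $m$, and they are bounded by Proposition \ref{P2}(1). Hence $\sup_m\bar c_m\le\liminf_m\bar c_m<\infty$. The proposition follows with $c_{A,R}=\lim_m\bar c_m$. \qed

\subsection{Proof of Proposition \ref{P4}}
Couple the rescaled walks with $W$ so that the paths and the exit times converge a.s. Let $z$ lie in the annulus, and let $x\in\Lambda$ be nearest to $nz$. Let $\varrho$ be a smooth probability density obtained by mollifying, at scale $e^{-2k}$, the uniform measure on the circle of radius $e^{-k}$ about $z$. Let $\varrho_n$ be its lattice discretization. Then $\ell(\varrho_n)\to2\pi\int\varrho(W_s)\,ds$ in probability.

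By \eqref{green} and \eqref{pot}, the potentials of $\varrho_n$ and $\nu_{x,k}$ differ by $O(e^{-k})+o(1)$. The Brownian potentials of $\varrho$ and of the uniform measure also differ by $O(e^{-k})$. Two applications of Lemma \ref{cont} give
\[
\limsup_nP\big(|X_k(x)-\bar X_k(z)|>e^{-k/8}\big)\le C\exp(-e^{k/5}).
\]
Both variables have Gaussian tails with variance $O(k)$, and $E[(1+X_k)\cE_k]\le k^C$. So replacing $\bar X_k(z)$ by $X_k(x)$ changes the density in \eqref{chaos} by $o_k(1)$ in mean.

By \eqref{atyp} and Proposition \ref{P1}, inserting $1_{\cA_k}$ changes the resulting measure by $o_k(1)$ in total variation, in probability. The same argument applies in a slightly larger annulus. In particular, the negative part of \eqref{chaos} vanishes there, so the convergence \eqref{chaos} may be restricted to our annulus. This gives $Z\to\cM$. \qed

\section{Proof of Theorem \ref{as}}\label{pfas}
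For $e^i\le n\le e^{i+1}$, monotonicity gives
\[
\Theta(e^i,e^{\beta i},\gamma(i+1))\subset\Theta_n\subset\Theta(e^{i+1},e^{\beta(i+1)},\gamma i).
\]
Both triples satisfy \eqref{adm}, and their normalizations $a$ are comparable to $n^\rho L^{-\kappa}$. By the Borel--Cantelli lemma, it suffices to prove bounds for them that fail with probability $O(i^{-2})$.

\subsection{Proof of the upper bound}
By \eqref{hyb}, Lemma \ref{mom} at $t_0$, and \eqref{tail},
\[
E[Y_x^p;X_{t_0}\le t^2]\le Ct^2e^{-2t}.
\]
Also $P(\max_xX_{t_0}(x)>t^2)\le e^{-t}$. By subadditivity and Markov's inequality,
\[
P\Big(\sum_{x\in\Lambda}Y_x>t^{4/p}\Big)\le Ct^{-2}.
\]
Apply this in the disc of radius $5n$, with $f=1$ and $\eta=1/10$. By Step 4 of the proof of Theorem \ref{main}, the tuples in that annulus contain a translated copy of all of $\Theta(n,r,u)$. With \eqref{discard}, we get $P(|\Theta(n,r,u)|>aL^C)\le CL^{-2}$.

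\subsection{Proof of the lower bound}
Let $M=\lceil3\log i\rceil$ and $n'=e^i/2M$. Cut the walk into successive pieces, each ending when it leaves the disc of radius $n'$ about its starting point. The first $M$ pieces end before $\tau_{e^i}$. Up to translation, they produce independent copies of $\Theta(n',e^{\beta i},\gamma(i+1))$.

This triple satisfies \eqref{adm}, and its normalization is at least $aM^{-C}$. The limit in Theorem \ref{main} is a.s.\ positive. Hence each copy has at least $caM^{-C}$ elements with probability at least $1/2$. All the copies fail with probability at most $2^{-M}\le i^{-2}$. This proves the lower bound.

Finally, tightness and Fatou's lemma give $\liminf_nn^{-\rho}L^\kappa|\Theta_n|<\infty$ a.s. Together with the lower bound, this proves the last assertion. \qed

\end{document}
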